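\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem*{thma}{Theorem A}
\newtheorem*{propb}{Proposition B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Pic}{\operatorname{Pic}}
\begin{document}
\title{Sums of Residual Divisors\\ and The Effective Cone of $C_{d}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mustopa's theorem on effective divisors on the
symmetric powers $C_d$, $d\leq g-1$, of a curve of genus $g$, including
his description of the effective cone of $C_{g-1}$. Each divisor we need
is the pullback of a diagonal under a sum of residuation maps. The proof
needs neither Brill--Noether theory nor class formulas for degeneracy
loci, and it applies to every nonhyperelliptic curve.
\end{abstract}
\maketitle

\section{Introduction}

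The effective divisors of degree $d$ on a smooth complex projective curve
$C$ of genus $g$ form a smooth projective variety of dimension $d$, the
\textit{symmetric power} $C_d$. We are concerned with the divisor classes
on $C_d$ that are effective.

Two classes play a role. The first, $x$, is the class of the divisor
$$X_p=\{D\in C_d : D\geq p\}$$
for any $p\in C$. The second, $\theta$, comes from the principal
polarization of the Jacobian by pullback along the Abel map
$$a_d:C_d\rightarrow\Pic^d(C),\qquad D\mapsto\mathcal{O}_C(D).$$
Our aim is a simple proof of the next result, which Mustopa established
for a general curve of genus $g\geq4$ (Theorem A in \cite{Mus1}).

\begin{thma}
Suppose that $C$ is any nonhyperelliptic curve of genus $g\geq3$, and for
$1\leq d\leq g-1$ put
$$r_{g,d}=1+\frac{g-d}{g^2-dg+(d-2)}.$$
\begin{itemize}
\item[(i)] A positive multiple of $\theta-r_{g,d}\,x$ is the class of an
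effective divisor on $C_d$.
\item[(ii)] For $d=g-1$, the ray through $\theta-r_{g,d}\,x$ lies on the
boundary of the effective cone.
\end{itemize}
\end{thma}

The \textit{diagonal} $\Delta\subset C_d$ is the reduced divisor whose
points are the divisors on $C$ with a multiple point. Kouvidakis showed
that it also lies on the boundary of the effective cone (Theorem 3 in
\cite{Kou}). We reprove the case $d=g-1$ along the way, and so recover
Proposition B of \cite{Mus1} as well.

\begin{propb}
For a very general curve $C$ of genus $g\geq3$, the classes
$(2g-2)x-\theta$ and $(2g-3)\theta-(2g-2)x$ generate the effective cone
of $C_{g-1}$.
\end{propb}

Here is the idea of the proof. Residuation $D\mapsto K-D$ is an
involution $\tau$ of $C_{g-1}$, defined away from codimension 2, which
fixes $\theta$ and exchanges $x$ with $\theta-x$. Put $k=g-d$, choose
general effective divisors $Q_1,\dots,Q_k$ of degree $k-1$, and consider
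$$w:C_d\dashrightarrow C_{k(g-1)},\qquad
w(D)=\tau(D+Q_1)+\dots+\tau(D+Q_k).$$
Then $w^*x=k(\theta-x)$ and $w^*\theta=k^2\theta$. Substituting into the
class of the diagonal gives the class of the effective divisor
$w^*\Delta$, and (i) follows. When $k=1$ the map $w$ is $\tau$ itself,
and (ii) holds because no multiple of the diagonal of $C_{g-1}$ moves.

Let us compare this with earlier work. In \cite{Mus1} the two parts have
separate proofs. Part (i) comes from the locus of those $D$ for which
$K-D-(g-d+1)p$ is effective for some $p$. Its class is found by an
enumerative calculation, which uses the rank of the N\'eron--Severi group
and class formulas for subordinate loci and for smaller diagonals. Part
(ii) is deduced from Kouvidakis' theorem by residuation, with the help of
Gieseker's theorem and a study of stable base loci on varieties of linear
series.

For $d=g-1$, Farkas and Verra study the same divisor over the moduli
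space of curves (Theorems 0.5 and 0.6 in \cite{FV}). They too view it as
the residual of the diagonal. They compute its class from a degeneracy
locus by Grothendieck--Riemann--Roch, and cover it by negative curves
built from the tangent lines to plane models of $C$. For a very general
curve and $d\leq g-2$, determinantal class formulas give better bounds
than ours: $\theta-\frac{g}{d}x$ is $\mathbb{Q}$-effective for $d=g-2$ by
\cite{Mus2}, and for $\frac g2\leq d\leq g-2$ by \cite{Tar}.

The idea of carrying the diagonal across residuation, and the formula for
$\tau^*$, are thus Mustopa's. We derive that formula from the classical
Gauss map of the theta divisor. The covering-curve argument in Lemma
\ref{rigid} is standard; our curves are residual to those of \cite{FV},
and Section 4 of \cite{BKLV} already notes that the diagonal is easier to
treat when $d\leq g$. The step that appears to be new is the map $w$. It
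removes the enumerative half of the proof, since (i) now follows from the
same two formulas as (ii). Apart from basic facts about linear series and
the Abel map, the only result on curves used for Theorem A is the general
position theorem.

\bigskip

\textbf{Notation and Conventions:} The ground field is $\mathbb{C}$. The
curve $C$ has genus $g\geq3$ and canonical divisor $K$, and $C_0$ is a
point. Linear equivalence is written $\sim$. Divisor classes are taken in
$H^2(\,\cdot\,,\mathbb{R})$, also on open varieties. A \textit{general}
point is one in a suitable dense Zariski-open set, which may depend on
earlier choices. A \textit{very general} curve lies outside a countable
union of proper subvarieties of the moduli space.

\section{Preliminaries on $C_d$}

\subsection{Divisor Classes}
We use four standard facts.

\begin{itemize}
\item[(F1)] The class $x$ is ample (Proposition 2.2 in Chapter VII of
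\cite{ACGH}). It restricts to the hyperplane class on a linear system.
The addition map $C_m\times C_n\rightarrow C_{m+n}$ is finite and
surjective, and pulls $x$ back to the sum of the classes $x$ of the two
factors.

\item[(F2)] Let $V\subseteq C_d$ be open, and let $f:V\rightarrow C_n$ be
a morphism with $f(D)\sim mD+A$ for a fixed integer $m$ and a fixed
divisor $A$. Then $f^*\theta=m^2\theta$. Indeed, translations act
trivially on $H^2$ of the Jacobian, and multiplication by $m$ acts as
$m^2$. On $C_1=C$ the class $\theta$ has degree $g$.

\item[(F3)] Let $V$ be an open subset of a smooth variety $Y$ whose
complement has codimension at least 2. Then
$H^2(Y,\mathbb{R})\rightarrow H^2(V,\mathbb{R})$ is injective, and
$H^0(Y,L)=H^0(V,L)$ for every line bundle $L$ on $Y$.

\item[(F4)] The class of a divisor $E$ on a smooth projective variety $Y$
is interior to the effective cone if and only if $E$ is big, that is,
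$h^0(mE)$ grows like $m^{\dim Y}$ (Theorem 2.2.26 in \cite{Laz}).
\end{itemize}

\subsection{The Diagonal}
The class of the diagonal is classical. We recall its computation.

\begin{lem}
\label{diag}
For $n\geq2$, the diagonal of $C_n$ has class
$2\bigl((g+n-1)x-\theta\bigr)$.
\end{lem}

\begin{proof}
It suffices to check this after pullback by the quotient map
$\pi:C^n\rightarrow C_n$. Let $\eta_i$ be the class of a fibre of the
$i$-th projection and $\Delta_{ij}$ the class of $\{p_i=p_j\}$. Then
$\pi^*x=\sum\eta_i$ and $\pi^*\Delta=2\sum_{i<j}\Delta_{ij}$.

Take a symplectic basis $\alpha_l,\beta_l$ of $H^1(C)$, and denote
pullback from the $i$-th factor by a superscript $i$. The principal
polarization is $\sum_l\alpha_l\beta_l$, and the K\"unneth decomposition
of $\Delta_{ij}$ is
$\eta_i+\eta_j-\sum_l(\alpha_l^i\beta_l^j+\alpha_l^j\beta_l^i)$. Hence
\[
\pi^*\theta=\sum_{i,j,l}\alpha_l^i\beta_l^j
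=g\sum_i\eta_i+\sum_{i<j}(\eta_i+\eta_j-\Delta_{ij})
=(g+n-1)\pi^*x-\tfrac12\pi^*\Delta.\qedhere
\]
\end{proof}

\begin{lem}
\label{rigid}
On $C_{g-1}$ we have $h^0(m\Delta)=1$ for all $m\geq0$.
\end{lem}

\begin{proof}
The diagonal is the union of the images of the maps
$C\rightarrow C_{g-1}$, $p\mapsto 2p+F$, where $F\in C_{g-3}$. By (F1)
and (F2), such a map pulls $x$ and $\theta$ back to classes of degrees
$2$ and $4g$. The pullback of $\Delta$ therefore has degree
$$2\bigl(2(2g-2)-4g\bigr)=-8.$$
For $m\geq1$, every member of $|m\Delta|$ must then contain all of these
curves, and hence $\Delta$. Thus $h^0(m\Delta)=h^0((m-1)\Delta)$, and we
conclude by induction.
\end{proof}

\section{The Residuation Map}

From now on $C$ is nonhyperelliptic. Consider the open set
$$U=\{D\in C_{g-1}:h^0(D)=1\}=\{D\in C_{g-1}:h^0(K-D)=1\};$$
the two descriptions agree by Riemann--Roch.

\medskip

\textbf{Definition:} The \textbf{residuation map} $\tau:U\rightarrow U$
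is the involution that sends $D$ to the only member of $|K-D|$.

\medskip

We apply the general position theorem (p.~109 of \cite{ACGH}) to the
canonical embedding of $C$. It says that a general $H\in|K|$ consists of
distinct points, any $g-1$ of which impose independent conditions on
$|K|$.

\begin{lem}
\label{genpos}
\leavevmode
\begin{itemize}
\item[(i)] If $1\leq d\leq g-2$ and $D\in C_d$ is general, then
$h^0(K-D-p)=g-d-1$ for every $p\in C$.
\item[(ii)] The complement of $U$ in $C_{g-1}$ has codimension at least
$2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The pairs $(D,p)$ for which equality fails form a closed subset of
$C_d\times C$, whose image in $C_d$ is closed. So it is enough to find
one good $D$. Take $D\leq H$ with $H$ as above; then $h^0(K-D)=g-d$. If
$D+p\leq H$, the point $p$ imposes a further condition by general
position. If not, it does so because $H$ contains $D$ but not $D+p$.

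(ii) For general $D=p_1+\dots+p_{g-2}$, part (i) shows that $U$ contains
the curve $D+C=X_{p_1}\cap\dots\cap X_{p_{g-2}}$. Since $x$ is ample,
this curve meets every prime divisor of $C_{g-1}$.
\end{proof}

\begin{prop}
\label{tau}
The map $\tau$ is an automorphism of $U$, and $\tau^*x=\theta-x$ on $U$.
\end{prop}

\begin{proof}
The fibres of the Abel map are the complete linear systems, and its
codifferential at $D$ is the restriction $H^0(K)\rightarrow H^0(K|_D)$.
By Riemann's theorem its image in $\Pic^{g-1}(C)$ is a theta divisor
$\Theta$. (See Chapters I and IV of \cite{ACGH}.) Hence $a_{g-1}$
identifies $U$ with a smooth open subset of $\Theta$, whose conormal line
at $D$ is $H^0(K-D)\subset H^0(K)$. Under this identification $\tau$ is
the restriction of $L\mapsto\mathcal{O}_C(K)\otimes L^{-1}$, so it is an
automorphism.

Now consider the Gauss map
$$\gamma:U\rightarrow|K|,\qquad D\mapsto D+\tau(D).$$
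It pulls the tautological subbundle $\mathcal{O}_{|K|}(-1)$ back to the
bundle of lines $H^0(K-D)$, which is the conormal bundle
$\mathcal{O}(-\Theta)|_U$. So the hyperplane class pulls back to
$\theta$. By (F1) it also pulls back to $x+\tau^*x$.
\end{proof}

\section{Proofs of The Main Results}

One construction supplies the divisor for every $d$.

\begin{prop}
\label{main}
Let $1\leq d\leq g-1$, and put $k=g-d$ and $M=(k+1)(g-1)$. Then $C_d$
carries an effective divisor $R_d$ of class
$$2k\bigl((M-k)\theta-Mx\bigr).$$
For $d=g-1$ it satisfies $R_{g-1}|_U=\tau^*(\Delta|_U)$.
\end{prop}

\begin{proof}
Choose a general $D_0\in C_d$ and then, one after another, general
$Q_1,\dots,Q_k\in C_{k-1}$. Let $V$ be the open set of all $D\in C_d$
such that every $D+Q_i$ lies in $U$. By Lemma \ref{genpos}(ii), the
preimage of $C_{g-1}\setminus U$ under the finite addition map
$C_d\times C_{k-1}\rightarrow C_{g-1}$ has dimension at most $g-3$. Its
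general fibre over $C_{k-1}$ thus has dimension at most $d-2$, so the
complement of $V$ has codimension at least 2. Define the morphism
$$w:V\rightarrow C_{k(g-1)},\qquad w(D)=\sum_{i=1}^k\tau(D+Q_i).$$

We check that $w(D_0)\notin\Delta$. Each $D_0+Q_i$ is a general point of
$U$, hence so is $\tau(D_0+Q_i)$; in particular the latter has no
multiple point. Next suppose that $i<j$, so that $k\geq2$, and let $p$ be
one of the finitely many points of $\tau(D_0+Q_i)$. Lemma
\ref{genpos}(i) gives $h^0(K-D_0-p)=k-1$. As $Q_j$ consists of $k-1$
general points chosen after $D_0$ and $Q_i$, we get
$h^0(K-D_0-p-Q_j)=0$. So $p$ does not occur in $\tau(D_0+Q_j)$.

It follows that $w^*\Delta$ is an effective divisor on $V$. Let $R_d$ be
its closure in $C_d$, with the same multiplicities. By (F1) and (F2) the
maps $D\mapsto D+Q_i$ preserve $x$ and $\theta$, so (F1) and Proposition
\ref{tau} give $w^*x=k(\theta-x)$. Since $w(D)\sim -kD+kK-\sum Q_i$, (F2)
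gives $w^*\theta=k^2\theta$. By Lemma \ref{diag} the diagonal of
$C_{k(g-1)}$ has class $2(Mx-\theta)$. Therefore
$$[R_d]=2\bigl(Mk(\theta-x)-k^2\theta\bigr)
=2k\bigl((M-k)\theta-Mx\bigr)$$
on $V$, and by (F3) on all of $C_d$. Finally, if $k=1$ then $V=U$ and
$w=\tau$.
\end{proof}

\textit{Proof of Theorem A:} (i) The class of $R_d$ is a positive
multiple of $\theta-sx$, where $s=1+\frac{k}{M-k}$. Since
$M-1=g^2-dg+(d-2)$ and $0<M-k\leq M-1$, we have
$$s\geq1+\frac{k}{M-1}=r_{g,d},$$
with equality when $k=1$. Thus
$\theta-r_{g,d}\,x=(\theta-sx)+(s-r_{g,d})x$ is $\mathbb{Q}$-effective.

(ii) Here $k=1$, so the class of $R=R_{g-1}$ is a positive multiple of
$\theta-r_{g,g-1}\,x$. Using (F3), the automorphism $\tau$ and Lemma
\ref{rigid}, we find for all $m\geq0$ that
$$h^0(C_{g-1},mR)=h^0(U,mR)=h^0(U,m\Delta)=h^0(C_{g-1},m\Delta)=1.$$
So $R$ is effective but not big. By (F4) its ray lies on the boundary of
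the effective cone. \hfill\qedsymbol

\medskip

\textit{Proof of Proposition B:} For very general $C$, the real
N\'eron--Severi space of $C_{g-1}$ is the plane with basis $x,\theta$
(p.~359 of \cite{ACGH}). The classes
$$\tfrac12[\Delta]=(2g-2)x-\theta,\qquad
\tfrac12[R_{g-1}]=(2g-3)\theta-(2g-2)x$$
are linearly independent and belong to the effective cone. Both lie on
its boundary, by Lemma \ref{rigid} with (F4) and by Theorem A. They
therefore span the two edges of this plane convex cone. \hfill\qedsymbol

\end{document}
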